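\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}

\title{Elliptic normal curves of even degree and invariant hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an elliptic curve be immersed in $\PP^{N-1}$ by $|NO|$, with $N$ even. Kaneko and Kuwata proved that a level structure for a certain group between $\Gamma(N)$ and $\Gamma(2N)$ singles out a coordinate system in which the torsion translations and the inversion take their standard form, and that four such systems lie over each full level $N$ structure. We give a short proof that uses no theta group: both the coordinate system and the level structure amount to a pair of invariant hyperplanes. We also recover the theta parametrization and the quadratic equations of the curve.
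\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve with origin $O$ over a field $K$, and let $N\ge4$ be an integer invertible in $K$. The linear system $|NO|$ identifies $E$ with a curve of degree $N$ spanning $\PP^{N-1}$, called an elliptic normal curve. The translations $\tau_U$ by points $U\in E[N]$ and the inversion $[-1]$ are then induced by projective transformations. One looks for coordinates in which the matrices of these transformations do not depend on $E$.

For odd $N$ the answer goes back to Bianchi \cite{Bianchi} and Klein \cite{Klein}. Each basis $(S,T)$ of $E[N]$ gives exactly one coordinate system $(X_k)_{k\in\Z/N\Z}$ in which $\tau_S$ shifts the index, $\tau_T$ is diagonal, and $[-1]$ changes the sign of the index. Algebraic treatments are due to V\'elu \cite{Velu} and Fisher (see \cite[Lemma~2.1]{Fisher}). The even case was taken up by Hurwitz \cite{Hurwitz}, and recently by Kaneko and Kuwata. Their main theorem \cite[Th.~4.20]{KK} says that there are then four such systems, and that one of them is singled out by a level structure for the group
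\[
\Gamma^{(N)}(2N)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\Z)\;\middle|\;
\begin{array}{l} a\equiv d\equiv1 \bmod N,\\ b\equiv c\equiv0\bmod 2N\end{array}\right\}.
\]
In Mumford's theory \cite{Mumford} these systems correspond to symmetric theta structures. He showed, in every dimension, that a symplectic basis of the $2N$-torsion induces such a structure. See \cite[\S6.9]{BL} for their number and \cite{DL} for a recent account.

Both approaches work in a central extension of $E[N]$. One must find linear lifts of the translations that have order $N$ and are compatible with $[-1]$, and then follow how their signs depend on points of order $2N$. In \cite{KK} this is done with V\'elu's formulas for commutators, for $N$th powers and for the effect of a point of order two. In \cite{Mumford} it is done with symmetric elements and a homomorphism between the theta groups of levels $2N$ and $N$. In this paper we give a proof in which these steps do not occur. It needs only Abel's theorem and the definition and formal properties of the Weil pairing.

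Here is the argument in outline. In a coordinate system of the required kind, consider the two hyperplanes
\[
X_0+X_1+\dots+X_{N-1}=0\qquad\text{and}\qquad X_0=0 .
\]
The first is stable under $\tau_S$ and $[-1]$, and the second under $\tau_T$ and $[-1]$. Conversely, any two hyperplanes with these properties come from exactly one such system (Proposition~\ref{prop:frame}). Now a hyperplane stable under $\tau_T$ meets $E$ in a coset of $\gen T$. If it is also stable under $[-1]$ and $N$ is even, this coset is $\tilde T+\gen T$ with $2\tilde T=T$, which leaves two possibilities. The same holds for $S$, and the resulting four pairs of cosets are the four level structures (Theorem~\ref{thm:main}).

The configuration of hyperplanes stable under torsion translations is classical (see Hulek \cite{Hulek}), and the coset $\tilde T+\gen T$ is the divisor on which the construction of \cite{KK} is based. The step that is new here, as far as we know, is to let the second coset $\tilde S+\gen S$ fix the scaling of the coordinates.

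The proof occupies \S\S\ref{sec:prelim}--\ref{sec:canonical}. In \S\ref{sec:theta} and \S\ref{sec:quadrics} we deduce, for even $N$, the theta parametrization and the quadratic equations found in \cite{KK}; the equations are obtained in every characteristic not dividing $N$. Appendix~\ref{app} compares our normalization with that of \cite{KK}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraic closure of $K$, and return to the field of definition in Remark~\ref{rem:field}. The divisor of a point $P$ is written $\{P\}$.

\subsection{Hyperplane sections}

By Abel's theorem \cite[Cor.~III.3.5]{Silverman}, a divisor $\sum n_P\{P\}$ is principal if and only if $\sum n_P=0$ and $\sum n_PP=O$. As $E$ is immersed by the complete linear system $|N\{O\}|$, intersection with $E$ is a bijection from the hyperplanes of $\PP^{N-1}$ to the effective divisors of degree $N$ with sum $O$.

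Let $g$ be $[-1]$ or $\tau_U$ with $U\in E[N]$. Since $g$ preserves the linear system, it extends uniquely to a projective transformation. It acts on linear forms by $g_*X=X\circ g^{-1}$. The linear map $g_*$ is defined up to a scalar, and it takes an equation of a hyperplane $H$ to an equation of $g(H)$. A \emph{coordinate system} is a basis $(X_k)_{k\in\Z/N\Z}$ of the linear forms, taken up to a common scalar.

\subsection{The Weil pairing}

We use the definition in \cite[\S III.8]{Silverman}. If $U,W\in E[N]$ and $g$ is a function with divisor $[N]^*(\{U\}-\{O\})$, then $e_N(W,U)=g(P+W)/g(P)$. This pairing is bilinear, alternating and nondegenerate, and $e_{2N}(W,U)=e_N(2W,U)$ for $W\in E[2N]$ and $U\in E[N]$. The following form of the definition is well known (cf.\ \cite[Ch.~1]{Velu}).

\begin{lemma}\label{lem:weil}
Let $(S,T)$ be a basis of $E[N]$, let $R\in E$, and let $f$ be a function with divisor $\sum_{n=0}^{N-1}\bigl(\{R+S+nT\}-\{R+nT\}\bigr)$. Then $f(P-T)=e_N(S,T)f(P)$.
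\end{lemma}

\begin{proof}
Choose $S'$ with $NS'=S$. By Abel's theorem there is a function $h$ with
\[
\dv h=\{R\}-\{R+S\}+\sum_{k=0}^{N-1}\bigl(\{S'+kS\}-\{kS\}\bigr).
\]
Then $g(P)=f(P)\prod_{n=0}^{N-1}h(P-nT)$ has divisor $[N]^*(\{S\}-\{O\})$. The product over $n$ is invariant under $\tau_T$, so $f(P-T)/f(P)=g(P-T)/g(P)=e_N(-T,S)=e_N(S,T)$.
\end{proof}

\section{Hyperplanes associated with a cyclic subgroup}\label{sec:hyperplanes}

Fix a primitive $N$th root of unity $\zeta$ and a \emph{$\Gamma(N)$-structure}, that is, a basis $(S,T)$ of $E[N]$ with $e_N(S,T)=\zeta$. The parity of $N$ plays no role in this section.

\begin{definition}\label{def:adapted}
A coordinate system $(X_k)$ is \emph{adapted} to $(S,T)$ if, up to one scalar for each of the three maps,
\begin{equation}\label{eq:adapted}
\tau_{S*}X_k=X_{k+1},\qquad \tau_{T*}X_k=\zeta^kX_k,\qquad [-1]_*X_k=X_{-k}.
\end{equation}
Equivalently, the three maps have the following matrices in $PGL_N$:
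\[
M_S=[\delta_{j,k+1}],\qquad M_T=[\zeta^k\delta_{j,k}],\qquad M_{[-1]}=[\delta_{j,-k}]\qquad(j,k\in\Z/N\Z).
\]
\end{definition}

These are the matrices of \cite{KK}, acting on forms as in \cite[Lemma~4.18]{KK}. The action on the coordinates of points is by their inverse transposes.

\begin{definition}
For a point $U$ of order $N$, let $\HH_U$ be the set of hyperplanes stable under both $\tau_U$ and $[-1]$.
\end{definition}

The orbits of $\tau_U$ on $E$ have $N$ points, so every member of $\HH_U$ cuts out a single coset of $\gen U$.

\begin{proposition}\label{prop:frame}
The map
\[
(X_k)\longmapsto\bigl(\{\textstyle\sum_kX_k=0\},\ \{X_0=0\}\bigr)
\]
is a bijection from the set of coordinate systems adapted to $(S,T)$ onto $\HH_S\times\HH_T$.
\end{proposition}

\begin{proof}
By \eqref{eq:adapted} the map takes its values in $\HH_S\times\HH_T$. It is injective: the translates of the second hyperplane under the powers of $\tau_S$ determine each $X_k$ up to a scalar, and the first hyperplane determines the ratios of these scalars.

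Now let $(H',H)\in\HH_S\times\HH_T$, and let $R+\gen T$ be the coset cut out by $H$. For $k\in\Z/N\Z$ choose an equation $X_k$ of the hyperplane $H_k=\tau_S^k(H)$, which cuts out $R+kS+\gen T$. Since $H\in\HH_T$, we have
\[
\tau_S(H_k)=H_{k+1},\qquad\tau_T(H_k)=H_k,\qquad[-1](H_k)=H_{-k}.
\]
Thus $X_k$ is an eigenvector of $\tau_{T*}$, say with eigenvalue $\lambda_k$. Lemma~\ref{lem:weil} for $f=X_{k+1}/X_k$ gives $\lambda_{k+1}=\zeta\lambda_k$. The $N$ eigenvalues are therefore distinct, the $X_k$ form a basis, and $\tau_T$ has matrix $M_T$.

Let $\sum c_kX_k$ be an equation of $H'$. Since $\tau_S$ preserves $H'$ and permutes the $H_k$ cyclically, if one $c_k$ were zero then all would be. So we may rescale the $X_k$ in such a way that $H'$ has the equation $\sum X_k$. Each of $\tau_{S*}$ and $[-1]_*$ permutes the $X_k$ up to $N$ scalar factors. It also takes $\sum X_k$ to a multiple of itself, so these $N$ factors are equal. Hence $\tau_S$ and $[-1]$ have matrices $M_S$ and $M_{[-1]}$, and $(X_k)$ is an adapted system mapping to $(H',H)$.
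\end{proof}

\section{Canonical coordinate system}\label{sec:canonical}

It remains to list the members of $\HH_U$. They correspond to the cosets $R+\gen U$ that are stable under $[-1]$ and have sum $O$, that is, to those with
\begin{equation}\label{eq:coset}
2R\in\gen U\qquad\text{and}\qquad NR+\tfrac{N(N-1)}2\,U=O.
\end{equation}

\subsection{Odd case}

If $N$ is odd, \eqref{eq:coset} reads $2R\in\gen U$ and $NR=O$, which means $R\in\gen U$. So $\HH_U$ has one element, and Proposition~\ref{prop:frame} gives the classical result that there is exactly one adapted coordinate system.

\subsection{Even case}

For the rest of the paper $N$ is even. For a point $U$ of order $N$ put $U_2=\frac N2U$. By a \emph{half} of $U$ we mean one of the four points $\tilde U$ with $2\tilde U=U$.

\begin{lemma}\label{lem:halves}
The members of $\HH_U$ are the hyperplanes $H(\tilde U)$ cutting out $\tilde U+\gen U$, where $\tilde U$ is a half of $U$. The halves of $U$ lying on $H(\tilde U)$ are $\tilde U$ and $\tilde U+U_2$. In particular, $\HH_U$ has two elements.
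\end{lemma}

\begin{proof}
If $2R=jU$, the second condition in \eqref{eq:coset} reads $(j+N-1)U_2=O$. This says that $j$ is odd, or equivalently that $R+\gen U$ contains a half of $U$. Two halves lie in the same coset if and only if their difference is in $E[2]\cap\gen U=\{O,U_2\}$.
\end{proof}

Fix a square root $\tilde\zeta$ of $\zeta$.

\begin{definition}[{\cite[Defs.~4.7 and 4.12]{KK}}]
A \emph{$\Gamma^{(N)}(2N)$-structure above $(S,T)$} is a pair $(\tilde S,\tilde T)$ of halves of $S$ and $T$ with $e_{2N}(\tilde S,\tilde T)=\tilde\zeta$, where $(\tilde S,\tilde T)$ is identified with $(1+N)(\tilde S,\tilde T)=(\tilde S+S_2,\tilde T+T_2)$.
\end{definition}

\begin{lemma}\label{lem:level}
The map $(\tilde S,\tilde T)\mapsto\bigl(H(\tilde S),H(\tilde T)\bigr)$ is a bijection from the set of $\Gamma^{(N)}(2N)$-structures above $(S,T)$ onto $\HH_S\times\HH_T$.
\end{lemma}

\begin{proof}
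For any halves we have $e_{2N}(\tilde S,\tilde T)^2=e_{2N}(\tilde S,T)=\zeta$, so $e_{2N}(\tilde S,\tilde T)=\pm\tilde\zeta$. Adding $S_2=N\tilde S$ to $\tilde S$, or $T_2=N\tilde T$ to $\tilde T$, multiplies this value by $\zeta^{N/2}=-1$. Hence, of the four pairs of halves that give a prescribed pair of hyperplanes, exactly two have pairing $\tilde\zeta$, and these two differ by $(S_2,T_2)$.
\end{proof}

\begin{theorem}[Kaneko--Kuwata]\label{thm:main}
Let $N\ge4$ be even and invertible in $K$, let $E\subset\PP^{N-1}$ be immersed by $|N\{O\}|$, and let $(S,T)$ be a $\Gamma(N)$-structure.
\begin{enumerate}
\item For each $\Gamma^{(N)}(2N)$-structure $(\tilde S,\tilde T)$ above $(S,T)$ there is a unique coordinate system in which $\tau_S$, $\tau_T$, $[-1]$ have the matrices $M_S$, $M_T$, $M_{[-1]}$ and
\begin{equation}\label{eq:normal}
(X_0+X_1+\dots+X_{N-1})(\tilde S)=0,\qquad X_0(\tilde T)=0.
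\end{equation}
It does not depend on the pair chosen to represent the structure.
\item There are exactly four coordinate systems adapted to $(S,T)$, and each comes from exactly one structure. They are obtained from any one of them by the group of transition matrices generated by $M_S^{N/2}$ and $M_T^{N/2}$. The first of these replaces $(\tilde S,\tilde T)$ by $(\tilde S,\tilde T+S_2)$, and the second replaces it by $(\tilde S+T_2,\tilde T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:frame} and Lemma~\ref{lem:level}, the adapted systems and the structures are both in bijection with $\HH_S\times\HH_T$. By Lemma~\ref{lem:halves} this set has four elements, and \eqref{eq:normal} says precisely that an adapted system and a structure give the same element. This proves (1) and the first sentence of (2).

The translation by $S_2$ has matrix $M_S^{N/2}$. It commutes with $\tau_S$, $\tau_T$ and $[-1]$, so it takes adapted systems to adapted systems. It preserves $H(\tilde S)$ and takes $H(\tilde T)$ to the other member $H(\tilde T+S_2)$ of $\HH_T$. The corresponding structure is $(\tilde S,\tilde T+S_2)$, since $e_{2N}(\tilde S,S_2)=1$. Exchanging the roles of $S$ and $T$ completes the proof.
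\end{proof}

\begin{remark}\label{rem:field}
The system attached to $(\tilde S,\tilde T)$ is obtained by linear algebra from the $N+1$ hyperplanes spanned by $\tilde S+\gen S$ and the cosets $\tilde T+kS+\gen T$. These sets lie in $E[2N]$, whose points are defined over the separable closure $K_s$. If $\Gal(K_s/K)$ fixes the structure, it preserves each of these sets. The hyperplanes, and with them the coordinate system, are then defined over $K$.
\end{remark}

\section{Theta functions}\label{sec:theta}

In this section $E=\C/(\Z+\Z\tau)$ with $\operatorname{Im}\tau>0$. Put $\e(x)=e^{2\pi ix}$, $\zeta=\e(\frac1N)$ and $\tilde\zeta=\e(\frac1{2N})$. The functions of \cite[Def.~5.3]{KK} can be written as
\[
\theta_k(z)=\sum_{\nu\equiv\frac N2-k\bmod N}(-1)^\nu\,\e\Bigl(\frac{\nu^2\tau}{2N}+\nu z\Bigr),\qquad k\in\Z/N\Z .
\]

\begin{proposition}[cf.\ {\cite[Th.~5.10]{KK}}]\label{prop:theta}
The pair $(\tilde S,\tilde T)=(\frac\tau{2N},\frac1{2N})$ is a $\Gamma^{(N)}(2N)$-structure above $(S,T)=(\frac\tau N,\frac1N)$. In the coordinate system attached to it, the immersion of $E$ is $z\mapsto(\theta_0(z):\dots:\theta_{N-1}(z))$.
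\end{proposition}

\begin{proof}
The series give $\theta_k(z+1)=\theta_k(z)$ and $\theta_k(z+\tau)=\e(-Nz-\frac{N\tau}2)\theta_k(z)$, so the $\theta_k$ are sections of one line bundle of degree $N$. They form a basis of its sections, because their Fourier expansions have disjoint supports. The series also give
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta_k(z-\tfrac\tau N)=-\e(z-\tfrac\tau{2N})\,\theta_{k+1}(z),\\
\theta_k(z-\tfrac1N)=-\zeta^k\theta_k(z),\qquad
\theta_k(-z)=\theta_{-k}(z).
\end{gathered}
\end{equation}
Thus $\sum\theta_k$ is even and takes opposite values at $\pm\frac\tau{2N}$, while $\theta_0$ is even and takes opposite values at $\pm\frac1{2N}$. This proves \eqref{eq:normal}. The zeros of $\theta_0$ therefore form the coset $\tilde T+\gen T$, so the line bundle is that of $N\{O\}$, and the $\theta_k$ form a coordinate system. Lemma~\ref{lem:weil} for $f=\theta_1/\theta_0$ gives $e_N(S,T)=\zeta$, and the same argument with $2N$ in place of $N$ gives $e_{2N}(\tilde S,\tilde T)=\tilde\zeta$. Finally, \eqref{eq:theta} says that the system is adapted.
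\end{proof}

\section{Quadratic equations}\label{sec:quadrics}

We return to a general field and fix an adapted coordinate system, with structure $(\tilde S,\tilde T)$. Write $O=(a_0:\dots:a_{N-1})$. Then $a_0\ne0$ because $O\notin\tilde T+\gen T$, and hence $a_{-k}=a_k$ because $[-1]$ fixes $O$.

The space of quadratic forms vanishing on $E$ is stable under $\tau_T$. It is therefore the direct sum of its subspaces $V_i$, $i\in\Z/N\Z$, where $V_i$ involves only the monomials $X_kX_l$ with $k+l=i$. Since $\tau_S$ takes $V_i$ to $V_{i+2}$, it is enough to describe $V_\epsilon$ for $\epsilon=0,1$. Put $r=\frac N2-\epsilon$. The monomials concerned and their values at $O$ are
\[
Y_j=X_{j+\epsilon}X_{-j},\qquad b_j=a_{j+\epsilon}a_j\qquad(0\le j\le r).
\]
Over $\C$ the next result is \cite[Th.~6.8]{KK}, where it is derived from Jacobi's identity. We instead split the quadrics under a translation of order two, an idea taken from Mumford's treatment of Riemann's relations \cite{Mumford}.

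\begin{theorem}\label{thm:quadrics}
The forms
\[
F_j=b_jY_0+b_{r-j}Y_r-b_0Y_j-b_rY_{r-j}\qquad(1\le j\le r-1)
\]
are a basis of $V_\epsilon$. In particular, the quadratic forms vanishing on $E$ form a space of dimension $N(N-3)/2$.
\end{theorem}

\begin{proof}
The only coordinate vanishing at $\tilde T$ is $X_0$. So $Y_0=X_0X_\epsilon$ vanishes there and $Y_r=X_{N/2}X_{N/2+\epsilon}$ does not, and these two forms are linearly independent on $E$.

Put $Q_j^\pm=Y_j\pm Y_{r-j}$. The translations by $T$ and $S_2$ multiply $Q_j^\pm$ by $\zeta^\epsilon$ and $\pm1$, respectively. Hence the function $Q_j^\pm/Q_0^\pm$, which has degree at most $2N$, is invariant under the group $G=\gen{T,S_2}$ of order $2N$. It descends to a function of degree at most one on the elliptic curve $E/G$, and so it is constant. Evaluation at $O$ shows that
\[
(b_j\pm b_{r-j})\,Q_0^\pm-(b_0\pm b_r)\,Q_j^\pm
\]
vanishes on $E$. The sum of these two forms is $2F_j$, so $F_j\in V_\epsilon$.

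We claim that $b_0\pm b_r\ne0$. The divisor of $Q_0^\pm$ on $E$ is stable under $G$ and has degree $2N$. If it contained $O$, it would consist of the points of $G$, each taken once. For $\epsilon=0$ this is impossible, since the even function $Q_0^\pm/X_0^2$ has even order at $O$. For $\epsilon=1$ the form $Q_0^\pm$ is preserved by $X_k\mapsto X_{1-k}$, that is, by $P\mapsto S-P$. It would then vanish at $S$, whereas $S\notin G$ because $N\ge4$. This proves the claim.

The matrix of the coefficients of $Y_1,\dots,Y_{r-1}$ in $F_1,\dots,F_{r-1}$ is $-(b_0I+b_rJ)$ with $J^2=I$, and it is invertible by the claim. Thus $Y_0,Y_r,F_1,\dots,F_{r-1}$ are a basis of the span of the $Y_j$. As $Y_0$ and $Y_r$ are independent on $E$, the $F_j$ are a basis of $V_\epsilon$. The dimension follows from $\dim V_0+\dim V_1=N-3$.
\end{proof}

\appendix

\section{The normalization of Kaneko and Kuwata}\label{app}

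In \cite[Lemma~4.16 and Def.~4.17]{KK}, the ratios $x_k=X_k/X_0$ attached to $(\tilde S,\tilde T)$ are defined by $x_0=1$ and $x_k(P)=f(P)\,x_{k-1}(P-S)$. Here $f$ has the divisor in Lemma~\ref{lem:weil} with $R=\tilde T$, and is normalized by $f(\tilde S)=F(-\tilde S)/F(\tilde S)$, where $\dv F=\sum_n\{\tilde T+nT\}-N\{O\}$. The zeros of $F$ come in pairs $\pm P$, so $F$ is a polynomial in the Weierstrass coordinate $x$. It is therefore even, and the normalization reads $f(\tilde S)=1$.

Now take the system that Theorem~\ref{thm:main} attaches to $(\tilde S+T_2,\tilde T)$. By \eqref{eq:adapted} its ratios obey the same recursion with $f=X_1/X_0$, and this $f$ has the same divisor. The map $P\mapsto S-P$ fixes $\tilde S$, so there is a constant $c$ with $X_{1-k}(\tilde S)=cX_k(\tilde S)$ for all $k$. Since $\tilde S\notin H(\tilde S+T_2)$, summing over $k$ gives $c=1$. Hence $f(\tilde S)=1$, and this is the system of \cite{KK} for $(\tilde S,\tilde T)$.

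The two constructions thus give the same four systems, with labels that differ by $\tilde S\mapsto\tilde S+T_2$. To obtain the labels of \cite[\S4]{KK}, replace $\sum X_k$ by $\sum(-1)^kX_k$ in \eqref{eq:normal}. We have chosen the plain sum because it is the one that the theta functions satisfy at $(\frac\tau{2N},\frac1{2N})$.

\end{document}
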